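\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inte}{\operatorname{Int}}

\title[$Cw_F$-hyperbolicity on surfaces]{A short proof that $cw_F$-hyperbolic surface homeomorphisms are $cw_2$-hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that every $cw_F$-hyperbolic homeomorphism of a closed surface has finitely many spines and is $cw_2$-hyperbolic. This contains the main theorem of Arruda, Carvalho and Sarmiento \cite{ACS}, as well as its recent extension by Arruda, Carvalho, Oprocha and Sarmiento \cite{ACOS}. The proof avoids the theory of bi-asymptotic sectors. Spines are counted by a covering argument in a polygon with stable and unstable sides, and intersections are counted by repeatedly halving an arc.
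\end{abstract}

\maketitle

\section{Introduction and statement of results}

Hiraide \cite{Hi} and Lewowicz \cite{Le} showed that an expansive surface homeomorphism is pseudo-Anosov, starting from a description of its local stable and unstable sets. Their methods were later carried to weaker forms of expansiveness. Artigue, Pac\'ifico and Vieitez \cite{APV} treated $N$-expansive homeomorphisms by means of bi-asymptotic sectors, which are discs bounded by one stable and one unstable arc. Artigue \cite{Ar} studied the continuum-wise expansive homeomorphisms of Kato \cite{K1} for which a local stable and a local unstable continuum have finitely many common points ($cw_F$), or at most $N$ of them ($cw_N$). Adding a local product structure for continua gives the continuum-wise hyperbolicity of Artigue, Carvalho, Cordeiro and Vieitez \cite{ACCV}.

Arruda, Carvalho and Sarmiento \cite[Theorem 1.1]{ACS} proved two statements about surfaces: $cw_F$-hyperbolicity with finitely many spines implies $cw_2$-hyperbolicity, and $cw_3$-hyperbolicity implies both finiteness of the set of spines and $cw_2$-hyperbolicity. Their proof orders the stable arcs in a regular bi-asymptotic sector, constructs sectors around and near each spine, and finds two spines in every non-regular sector by an analysis of cases. Together with Oprocha, they later showed that the set of spines is always finite under $cw_F$-hyperbolicity, on the way to a classification of these systems \cite[Section 2]{ACOS}. That proof relies on the sectors of \cite{ACS} to exclude accumulation at a spine, uses rectangles to exclude accumulation at a regular point, and quotes \cite[Theorem 1.1]{ACS} to obtain $cw_2$-hyperbolicity.

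This paper gives a direct proof of the combined statement, using no result from either article.

\begin{theorem}\label{main}
Every $cw_F$-hyperbolic homeomorphism of a closed surface has only finitely many spines and is $cw_2$-hyperbolic.
\end{theorem}

Since $cw_3$-hyperbolicity implies $cw_F$-hyperbolicity, Theorem \ref{main} contains both assertions of \cite[Theorem 1.1]{ACS}. The only dynamical result we quote is Kato's theorem that stable and unstable continua of uniform size exist at every point. The rest is classical topology of the plane and of continua.

In Section 2 we show that the stable and unstable continua in a small open disc form lines and rays, and that spines are the end points of the rays. This description is due to \cite[Section 2]{ACS}, and local connectedness was first proved in \cite[Theorem 6.7.1]{Ar}. We obtain local connectedness from one application of the product structure. Lemma \ref{enter} and the exclusion of triods are condensed forms of the arguments of \cite{ACS} on alternating separatrices, which go back to Hiraide and Lewowicz.

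In Section 3 we surround an arbitrary point by a polygon with stable and unstable sides and show that it contains finitely many spines. The shape of the polygon plays no role, and it does not matter whether the point is a spine. The idea of looking for a stable arc that meets three boundary arcs comes from \cite[Lemma 3.2]{APV} and \cite[Lemma 3.4]{ACS}, where it serves to order the arcs of a sector. A related argument with two sides of a rectangle appears in \cite{ACOS}.

In Section 4 we prove an analogue of Rolle's theorem: between two points of an unstable arc that lie on the same stable leaf, there is a point of a stable ray. For regular sectors, this corresponds to the fixed point of the boundary involution studied in \cite{APV,ACS}. Our version needs no regularity, and applying it twice excludes three intersections. Sections 3 and 4 together replace the whole analysis of sectors.

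The number two is optimal, as shown by the quotient of a linear Anosov map of the torus by $x\mapsto-x$ (see \cite{Ar,ACCV}). Finiteness of intersections is used throughout our proof, so we do not settle the following problem, which by Theorem \ref{main} is equivalent to \cite[Question 1]{ACS}.

\begin{question}
Is every $cw$-hyperbolic surface homeomorphism $cw_F$-hyperbolic?
\end{question}

\section{Local stable/unstable leaves are lines or rays}

Let $(S,d)$ be a compact connected surface without boundary and let $f\colon S\to S$ be a homeomorphism. Put
$$W^s_\eps(x)=\{y\in S:\ d(f^n(y),f^n(x))\leq\eps \text{ for all } n\geq0\},$$
and define $W^u_\eps(x)$ in the same way with $n\leq 0$. For $\sigma\in\{s,u\}$, let $C^\sigma_\eps(x)$ be the connected component of $x$ in $W^\sigma_\eps(x)$.

\begin{definition}
The map $f$ is \emph{$cw$-expansive} if, for some $c>0$, all the sets $W^s_c(x)\cap W^u_c(x)$ are totally disconnected. It is \emph{$cw$-hyperbolic} if, in addition, for every $\eps>0$ there is $\delta>0$ such that
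\begin{equation}\label{lps}
d(x,y)<\delta\quad\Longrightarrow\quad C^s_\eps(x)\cap C^u_\eps(y)\neq\emptyset.
\end{equation}
A $cw$-hyperbolic map is \emph{$cw_F$-hyperbolic} (resp.\ \emph{$cw_N$-hyperbolic}) if, for some $c>0$, all the sets $C^s_c(x)\cap C^u_c(x)$ are finite (resp.\ have at most $N$ points).

A point $x$ is a \emph{spine} if it has a single stable or a single unstable separatrix. This means that, for $\sigma=s$ or $\sigma=u$ and all small $\eps$, any two arcs of $C^\sigma_\eps(x)$ starting at $x$ share an initial subarc.
\end{definition}

The stable and unstable conditions for a spine are equivalent \cite{ACS}, but we shall not need this. From now on $f$ is $cw_F$-hyperbolic with constant $c$. Replacing $f$ by $f^{-1}$ exchanges stable and unstable objects, so every statement below has a symmetric version, which we use freely.

A continuum $K$ is \emph{$r$-stable} if $\diam f^n(K)\leq r$ for all $n\geq0$, and \emph{$r$-unstable} if this holds for all $n\leq0$. Both properties pass to Hausdorff limits. The continuum $C^s_r(x)$ is $2r$-stable and contains every $r$-stable continuum through $x$. In particular, a $c$-stable and a $c$-unstable continuum have finite intersection.

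\begin{lemma}[Kato]\label{kato}
\leavevmode
\begin{enumerate}
\item There is $\eta>0$ such that every point lies in a $c$-stable continuum of diameter greater than $\eta$.
\item For every $\eps>0$, all $c$-stable continua of sufficiently small diameter are $\eps$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) holds for every $cw$-expansive homeomorphism of a non-degenerate Peano continuum and every $c>0$, by \cite[Theorem 1.6]{K2}. If (2) fails, there are $c$-stable continua $K_j$ and integers $n_j\geq0$ with $\diam K_j\to0$ and $\diam f^{n_j}(K_j)>\eps$. Then $n_j\to\infty$. A Hausdorff limit of a subsequence of $f^{n_j}(K_j)$ is therefore an infinite continuum that is both $c$-stable and $c$-unstable, which is impossible.
\end{proof}

A \emph{small disc} is an open set $U\subset S$ homeomorphic to $\R^2$, with $\diam U<\eta$, in which every $c$-stable continuum is $\frac c2$-stable, and which satisfies the symmetric conditions. By Lemma \ref{kato}, every open disc of sufficiently small diameter qualifies. Fix a small disc $U$. The \emph{stable leaf} $s(p)$ of $p\in U$ is the union of all $c$-stable continua in $U$ that contain $p$. The \emph{unstable leaf} $u(p)$ is defined symmetrically. A \emph{stable} or \emph{unstable arc} is an arc contained in a leaf of that type.

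The union of two intersecting $c$-stable continua in $U$ is $c$-stable, because each of them is $\frac c2$-stable. Hence the stable leaves partition $U$ into connected sets, and the closure of each leaf in $S$ is a $c$-stable continuum. This gives the first two of the following properties.

\begin{enumerate}
\item[(C)] A continuum in $U$ lies in a stable leaf if and only if it is $c$-stable.
\item[(F)] A stable leaf and an unstable leaf have finite intersection.
\item[(P)] Every neighborhood $N\subset U$ of a point $p$ contains a neighborhood $V$ of $p$ such that, for all $a,b\in V$, there are continua $A$ and $B$ with
$$a\in A\subset s(a)\cap N,\qquad b\in B\subset u(b)\cap N,\qquad A\cap B\neq\emptyset.$$
\end{enumerate}
Property (P) is \eqref{lps}, with $A=C^s_\eps(a)$ and $B=C^u_\eps(b)$ for a small $\eps\leq\frac c2$.

\begin{lemma}\label{leaves}
Every leaf is closed in $U$, locally connected and non-compact, and has empty interior.
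\end{lemma}

\begin{proof}
Let $L$ be a stable leaf and $p\in U\cap\overline L$. By (F), every sufficiently small neighborhood $N$ of $p$ satisfies $N\cap L\cap u(p)\subset\{p\}$. Apply (P) with $a\in L\cap V$ and $b=p$. The common point of $A$ and $B$ can only be $p$. Thus $p\in L$, and every point of $L\cap V$ is joined to $p$ by a continuum in $L\cap N$. So $L$ is closed in $U$ and locally connected.

Suppose $L$ is compact, and let $M\subset U$ be a compact neighborhood of $L$. By Lemma \ref{kato}(1), there is a $c$-stable continuum $K$ through $p$ that is not contained in $M$. The component of $p$ in $K\cap M$ then meets $\partial M$, by the boundary bumping theorem. But this component lies in $L\subset\inte M$, a contradiction.

Finally, $u(p)$ is connected and non-compact, so $p$ is not isolated in it. By (F), $p$ is not an interior point of $L$.
\end{proof}

In a locally compact, locally connected metric space, connected open sets are arcwise connected (the Mazurkiewicz--Moore--Menger theorem, \cite[\S50]{Ku}). So leaves are locally arcwise connected. Moreover, \emph{in \textup{(P)} we may take $A$ and $B$ to be arcs, possibly reduced to points, going from $a$ and from $b$ to a common point.}

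\begin{lemma}\label{enter}
Let $W\subset U$ be open and $p\in U\cap\partial W$. If $\partial W$ is contained in $s(p)$ near $p$, then some unstable arc starting at $p$ lies in $W\cup\{p\}$.
\end{lemma}

\begin{proof}
Choose a neighborhood $N$ of $p$ with $N\cap\partial W\subset s(p)$ and $N\cap s(p)\cap u(p)=\{p\}$. Apply (P) with $a\in(V\cap W)\setminus s(p)$ and $b=p$, obtaining arcs $A$ and $B$ that end at a point $z$. Since $A$ misses $s(p)$, it misses $\partial W$, and so $z\in W$. The connected set $B\setminus\{p\}$ contains $z$ and also misses $\partial W$. Hence it lies in $W$.
\end{proof}

\begin{proposition}\label{lines}
Every leaf is homeomorphic to $\R$ or to $[0,\infty)$.
\end{proposition}

\begin{proof}
We first show that a stable leaf contains no triod, that is, no three arcs $\alpha_1,\alpha_2,\alpha_3$ that pairwise meet only at a common end point $p$. Suppose it does. After shortening the arcs, the Schoenflies theorem gives a chart centered at $p$ in which they are three radii of a round disc. Let $W_1,W_2,W_3$ be the open sectors between them, with $W_i$ opposite to $\alpha_i$. Lemma \ref{enter} gives unstable arcs $\beta_i\subset W_i\cup\{p\}$ starting at $p$, for $i=1,2$. Take a closed round disc $N$ centered at $p$ that contains neither of them, and stop each $\beta_i$ at its first point on $\partial N$. The cross-cut $\beta_1\cup\beta_2$ separates $W_3\cap N$ from $(\alpha_3\cap N)\setminus\{p\}$ in $N$.

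Apply (P) with $a\in W_3\setminus s(p)$ and $b\in\alpha_3\setminus u(p)$, both close to $p$. The set $A$ misses $s(p)$, so it stays in $W_3\cap N$. The set $B$ misses $u(p)$, so it stays on the other side of the cross-cut. Thus $A\cap B=\emptyset$, a contradiction.

Now let $p$ be a point of a leaf $L$. Choose an arc $I\subset L$ containing $p$, with $p$ as an interior point if this is possible. A point of $L\setminus I$ very close to $p$ would be joined to $p$ by an arc of $L$ avoiding the ends of $I$ other than $p$. The first point of this arc on $I$ would be either an interior point of $I$, which creates a triod, or the end $p$, which contradicts the choice of $I$. So $I$ is a neighborhood of $p$ in $L$. Therefore $L$ is a connected non-compact one-dimensional manifold, possibly with boundary.
\end{proof}

We call a leaf a \emph{line} or a \emph{ray} accordingly. By (C) and Lemma \ref{kato}(2), for $\eps\leq\frac c2$ the sufficiently short arcs starting at $x\in U$ are the same in $s(x)$ and in $C^s_\eps(x)$. Hence \emph{the spines in $U$ are exactly the end points of the stable and unstable rays.}

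Since leaves are closed in $U$, a line together with $\infty$ is a Jordan curve in the sphere $U\cup\{\infty\}$. The next statement therefore applies to stable lines.

\begin{corollary}\label{cross}
Let $\Gamma$ be a Jordan curve in $U\cup\{\infty\}$ that is contained in $s(p)$ near a point $p\in\Gamma\cap U$. Then $p$ is not an end point of $u(p)$, and $u(p)$ passes at $p$ from one side of $\Gamma$ to the other.
\end{corollary}

\begin{proof}
Apply Lemma \ref{enter} to each of the two components of $U\setminus\Gamma$.
\end{proof}

\section{Polygons and spines}

We continue to work in a small disc $U$. A \emph{polygon} is a closed topological disc $Q\subset U$ whose boundary is divided by finitely many \emph{corners} into stable and unstable arcs, its \emph{sides}.

\begin{lemma}\label{polygon}
Every $x\in U$ lies in the interior of a polygon.
\end{lemma}

\begin{proof}
Identify $U$ with $\R^2$ and $x$ with the origin. For each point of the unit circle, choose a convex neighborhood $N$ that misses $x$, and let $V$ be given by (P). Divide the circle into finitely many arcs, each contained in one of the sets $V$. Replace each arc by a path in the corresponding $N$ with the same ends, made of a stable arc followed by an unstable arc. The new loop still winds once around $x$.

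Two of these stable or unstable arcs meet in a connected set if they lie in the same leaf, and in a finite set otherwise. So their union is a finite graph with stable and unstable edges. In this graph the loop is homologous to a sum of simple cycles, and one of them must have non-zero winding number around $x$. That cycle bounds the required polygon.
\end{proof}

A \emph{plaque} of a polygon $Q$ is a component of $L\cap Q$, where $L$ is a stable leaf. Plaques are compact arcs or points, and they partition $Q$. Every plaque meets $\partial Q$, since leaves are connected and non-compact. The proof of the next lemma is the usual proof of a Knaster--Kuratowski--Mazurkiewicz type covering theorem for a triangle.

\begin{lemma}\label{three}
If three points divide $\partial Q$ into closed arcs $\gamma_1,\gamma_2,\gamma_3$, then some plaque meets all three arcs.
\end{lemma}

\begin{proof}
Let $X_i$ be the union of the plaques that meet $\gamma_i$. By (C), a Hausdorff limit of plaques lies in a plaque, so $X_i$ is closed. Also $\gamma_i\subset X_i$ and $Q=X_1\cup X_2\cup X_3$. If the three sets had no common point, then
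$$q\longmapsto\frac{\big(d(q,X_1),\,d(q,X_2),\,d(q,X_3)\big)}{d(q,X_1)+d(q,X_2)+d(q,X_3)}$$
would map $Q$ continuously to the boundary of the triangle $\{t_i\geq0,\ t_1+t_2+t_3=1\}$, sending $\gamma_i$ into the side $t_i=0$. Its restriction to $\partial Q$ would have degree $\pm1$, which is impossible for a map that extends over a disc. The plaque of a common point is the one we want.
\end{proof}

\begin{proposition}\label{finite}
The set of spines of $f$ is finite.
\end{proposition}

\begin{proof}
By Lemma \ref{polygon}, compactness of $S$ and symmetry, it is enough to show that a polygon $Q$ contains only finitely many end points of stable rays.

Call a plaque \emph{exceptional} if it contains a corner, and let $E$ be the set of points of $\partial Q$ that lie in exceptional plaques. There are finitely many exceptional plaques, and they contain all the stable sides. By (F), $E$ is the union of the stable sides and a finite set. Thus $\partial Q\setminus E$ consists of finitely many open arcs, each contained in an unstable side.

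At a point $q\in\partial Q\setminus E$, the leaf $s(q)$ crosses $\partial Q$, by Corollary \ref{cross}. So $q$ is an end point of its plaque, but not of its leaf. It follows that a non-exceptional plaque meets $\partial Q$ in at most two points. If such a plaque contains the end point of its leaf, then it meets $\partial Q$ in exactly one point, which we call a \emph{foot}.

Suppose $Q$ contains infinitely many end points of stable rays. They lie on distinct leaves, so there are infinitely many feet, and some component of $\partial Q\setminus E$ contains three of them. These three feet divide $\partial Q$ into three arcs, one of which misses $E$. The plaque given by Lemma \ref{three} is therefore non-exceptional, and it meets the three arcs using at most two points. One of these points lies on two of the arcs, so it is a foot. But then it is the only point of the plaque on $\partial Q$, and the plaque misses the third arc. This is a contradiction.
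\end{proof}

\section{From $cw_F$-hyperbolicity to $cw_2$-hyperbolicity}

It remains to bound the number of intersections of two leaves. The following analogue of Rolle's theorem holds in every small disc.

\begin{lemma}\label{rolle}
If the two ends of an unstable arc $I$ lie on the same stable leaf, then some interior point of $I$ lies on a stable ray.
\end{lemma}

\begin{proof}
Suppose that all stable leaves through interior points of $I$ are lines. Call a non-degenerate subarc $J\subset I$ \emph{returning} if its ends lie on the same stable leaf. We claim that
\begin{equation}\label{again}
s(p)\cap (J\setminus\{p\})\neq\emptyset\qquad\text{whenever $J$ is returning and $p\in J$.}
\end{equation}
This is clear if $p$ is an end of $J$. If $p$ is interior and $s(p)\cap J=\{p\}$, then Corollary \ref{cross} puts the ends of $J$ on opposite sides of the line $s(p)$. This is impossible, since they belong to a single stable leaf, which is connected and disjoint from $s(p)$.

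Identify $I$ with $[0,1]$. Applying \eqref{again} to the midpoint shows that every returning arc contains a returning arc of at most half its length. Starting from $I$, we obtain nested returning arcs $J_n$ that shrink to a point $p$. By \eqref{again}, the leaf $s(p)$ meets every $J_n\setminus\{p\}$. So $s(p)\cap I$ is infinite, contrary to (F).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There are finitely many spines by Proposition \ref{finite}. Let $x\in S$. Shrinking a small disc only shrinks its leaves, so by (F) we can choose a small disc $U_x$ around $x$ that contains no spine other than possibly $x$, and in which
$$s(x)\cap u(x)=\{x\}.$$
Every ray of $U_x$ has $x$ as its end point, and so is either $s(x)$ or $u(x)$.

Suppose that a stable leaf and an unstable leaf $L$ of $U_x$ have three common points. These points determine two subarcs of $L$ with disjoint interiors. By Lemma \ref{rolle}, each of these interiors meets a stable ray. Hence $s(x)$ is a ray with end point $x$, and it meets $L$ in two distinct points. Apply the symmetric version of Lemma \ref{rolle} to the subarc of $s(x)$ between these two points. It gives an interior point $z$ of this subarc that lies on an unstable ray, which must be $u(x)$. Thus $z\in s(x)\cap u(x)$, and $z\neq x$ because $x$ is the end point of $s(x)$. This contradiction shows that a stable and an unstable leaf of $U_x$ meet at most twice.

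By compactness, there is $\eps\in(0,\frac c2]$ such that every closed ball of radius $\eps$ lies in some $U_x$. For each $y\in S$, the continua $C^s_\eps(y)$ and $C^u_\eps(y)$ then lie in a stable and an unstable leaf of one such disc, by (C). Therefore
$$\#\big(C^s_\eps(y)\cap C^u_\eps(y)\big)\leq2\qquad\text{for every } y\in S,$$
and $f$ is $cw_2$-hyperbolic.
\end{proof}

\end{document}
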